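\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\prob{\mathbb{P}}
\def\expe{\mathbb{E}}
\def\mbf{\mathbf}
\def\mc{\mathcal}
\def\Wbar{\overline{W}}
\def\Bfb{B_{\mathrm{fb}}}
\def\argmax{\mathop{\rm argmax}}

\title{$B$ bits of feedback achieve the empirical capacity\\ to within $\Theta(1/\sqrt{B})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rate-adaptive coding over an unknown individual sequence of $N$ discrete memoryless channels is studied when the decoder may send feedback once every $n$ channel uses. A strategy is given whose rate is within $O(\sqrt{n/N})$ of the empirical capacity, that is, the capacity of the time-averaged channel. It sends one bit at each feedback opportunity and needs no common randomness. For alphabets with at least four letters a matching converse holds, even with unlimited common randomness and arbitrarily long feedback messages. The best previous guarantee, which allowed unrestricted feedback, was $O((\ln^2 N/N)^{1/4})$. It follows that the smallest gap attainable with $B\le N$ feedback bits in total is $\Theta(1/\sqrt{B})$, whatever the blocklength.
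\end{abstract}

\section{Introduction}

When a channel changes in a way that no statistical model describes, no positive rate can be promised before transmission starts. Feedback allows the rate to be settled afterwards, according to the sequence of channels that actually occurred. The usual target is the \emph{empirical capacity}, the capacity of the average of those channels. Two quantitative questions arise. How close to this target can a code of length $N$ come? And how does the answer degrade as feedback becomes scarce?

Shayevitz and Feder \cite{SF} reached the empirical capacity of modulo-additive channels with full output feedback. Eswaran, Sarwate, Sahai, and Gastpar \cite{ESSG} treated general finite alphabets with feedback of vanishing rate. Their main theorem fixes an input distribution $P$ and, using unlimited common randomness, approaches the mutual information of the averaged channel under $P$. They left open how to reduce the common randomness and how to adapt $P$.

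Both problems have since been addressed. For fixed $P$, Sarwate and Gastpar \cite{SG} shortened the shared key enough for a zero-rate feedback link to carry it. Lomnitz and Feder \cite[Theorem 3]{LF} adapted the input distribution by universal prediction. With common randomness and unrestricted feedback, they reached the empirical capacity of every channel sequence up to a gap of $O((\ln^2N/N)^{1/4})$, and they showed that the gap still vanishes at any positive feedback rate. They also gave a lower bound of order $N^{-1/2}$ for an idealized prediction problem. Their upper bound is the best that we know of. When the input distribution is fixed, their rate-adaptive schemes lose $O(\sqrt{\ln N/N})$ \cite{LFframe}. Related problems with other objectives include secret communication with bandit-based input selection \cite{TBY}, competitive analysis of rateless codes \cite{LS}, and bandit selection among fixed Gaussian channels \cite{Yavas}.

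This paper answers the two questions up to constant factors, in the feedback model of \cite{ESSG}. If feedback is available once every $n$ channel uses, a gap of order $\sqrt{n/N}$ is achievable for all finite alphabets, and this order is optimal once the alphabets have four letters. Taking $n=1$ improves the exponent of \cite{LF} from $1/4$ to $1/2$ and removes the logarithm. Taking $n$ proportional to $N$ shows that a prescribed gap costs a number of feedback bits that does not grow with $N$. Table~\ref{tab:rel} compares these results with earlier ones.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|c|c|c|c}
 & input distribution & gap to target & feedback & common randomness\\ \hline
Shayevitz and Feder \cite{SF} & uniform & $o(1)$ & full & yes\\
Eswaran \emph{et al.} \cite{ESSG} & fixed & $o(1)$ & 0-rate & yes\\
Sarwate and Gastpar \cite{SG} & fixed & $o(1)$ & 0-rate & sent as feedback\\
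Lomnitz and Feder \cite{LFframe} & fixed & $O(\sqrt{\ln N/N})$ & 1 bit per use & yes\\
Lomnitz and Feder \cite{LF} & adaptive & $O((\ln^2N/N)^{1/4})$ & unrestricted & yes\\
This paper & adaptive & $\Theta(\sqrt{n/N})$ & 1 bit per $n$ uses & none
\end{tabular}
\end{center}
\caption{Guarantees for individual channel sequences. The target is a mutual information when the input distribution is fixed, and the empirical capacity when it is adaptive.\label{tab:rel}}
\end{table}

As in \cite{ESSG}, our strategy divides time into chunks and groups the chunks into rounds of variable length. It differs in two main ways. First, the encoder never receives a channel estimate. It learns one input--output pair per chunk, and a bandit algorithm uses these pairs to adjust the input distribution and the decoding metric together. Second, the rounds are linked by a tree code, so that a later round can correct a wrong decision in an earlier one. This avoids a union bound over rounds and the logarithmic factor that comes with it.

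Section~\ref{sec:examples} gives two examples. Section~\ref{sec:model} sets up the model, states the theorems, and describes the strategy. The proofs are in Section~\ref{sec:analysis}, apart from a few standard estimates collected in the Appendix.

\section{Motivating Examples\label{sec:examples}}

In the first example only the rate has to be adapted. In the second the input distribution has to be adapted too, and this is the source of our converse.

\subsection{Binary modulo-additive channels\label{ex:binary}}

Let $y_i=x_i\oplus z_i$, where $\mbf z$ is an unknown binary sequence with a fraction $p$ of ones. The averaged channel is a binary symmetric channel (BSC) with capacity $\ln 2-h_b(p)$ nats, where $h_b$ is the binary entropy function. Uniform inputs are optimal for every $p$.

\subsection{A channel with two bands\label{ex:bands}}

Let $\mc X=\mc Y=\{0,1\}^2$. An input $x=(x',x'')$ names a band $x'$ and a data bit $x''$. The state $z\in\{0,1\}$ names the band that is currently usable. The output is $y=(z,y'')$, where $y''=x''$ if $x'=z$ and $y''$ is a fair coin flip otherwise.

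Suppose that a fraction $p$ of the states equal $1$. Since the output reveals the state, uniform data bits in the more frequently usable band give mutual information
\begin{align}
\max\{p,1-p\}\ln2 \label{eq:bandcap}
\end{align}
over the averaged channel. Now let the state be redrawn at random every $n$ uses, just after each feedback message. Whatever it has been told, the encoder picks the usable band half of the time on average. But $p$ typically differs from $1/2$ by about $\sqrt{n/N}$, so a gap of this order should be expected.

This channel is a variant of \cite[Example 1]{LF}. We have added the state to the output, which makes the mutual information linear in $p$.

\section{The channel model and coding strategy\label{sec:model}}

\subsection{Notation}

Information is measured in nats. We write $[K]=\{1,\ldots,K\}$, $\xi^+=\max\{\xi,0\}$, and $\xi^-=\max\{-\xi,0\}$. The first $T$ bits of a string $\mbf m$ are $\mbf m^T$. The input and output alphabets $\mc X$ and $\mc Y$ are finite, and $A=|\mc X|\ge2$. The letter $c$ denotes a positive constant that depends only on $|\mc X|$ and $|\mc Y|$ and may change from one occurrence to the next.

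\subsection{Channel model and coding}

The channels $W_1,\ldots,W_N$ are fixed in advance and unknown to both terminals. Given the input $x_i$ and everything earlier, the output $y_i$ has distribution $W_i(\cdot|x_i)$. The state model of \cite{ESSG} is the case $W_i=W(\cdot|\cdot,z_i)$.

The message $\mbf m$ is a string of $\lceil N\log_2A\rceil$ bits. In an $(N,n,\Bfb)$ \emph{coding strategy}, with integers $1\le n\le N$ and $\Bfb\ge1$, the decoder sends $\Bfb$ noiseless feedback bits after each of the channel uses $n,2n,\ldots$. These bits depend on the outputs so far. Each input depends on the message and the feedback so far. At time $N$ the decoder announces a length $T$ and an estimate $\hat{\mbf m}^T$ of $\mbf m^T$. Unless stated otherwise, the terminals may use private and common randomness, independent of the message and of the channel.

\subsection{Mutual information definitions}

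Let $I(P,W)$ be the mutual information of the channel $W$ under the input distribution $P$, and let $C(W)=\max_PI(P,W)$. The function $I$ is concave in $P$, the function $C$ is convex, and $0\le C\le\ln A$. The \emph{empirical capacity} is $C(\Wbar)$, where
\begin{align*}
\Wbar(y|x)=\frac1N\sum_{i=1}^NW_i(y|x).
\end{align*}
A strategy \emph{achieves gap $\rho$ with probability $1-\varepsilon$} on a family of channels if, for every message and every sequence of channels from that family,
\begin{align}
\prob\left(\hat{\mbf m}^T=\mbf m^T\ \text{ and }\ \frac{T\ln2}{N}\ge C(\Wbar)-\rho\right)\ge1-\varepsilon. \label{eq:gapdef}
\end{align}
We call the event in \eqref{eq:gapdef} \emph{success} and its complement \emph{failure}.

\subsection{Main results}

\begin{theorem}\label{thm:ach}
There is a constant $c$, depending only on $|\mc X|$ and $|\mc Y|$, with the following property. For all $1\le n\le N$ and $0<\varepsilon<1$, some $(N,n,1)$ coding strategy achieves gap
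\begin{align*}
\rho=c\sqrt{\frac{n\ln(2/\varepsilon)}{N}}
\end{align*}
with probability $1-\varepsilon$ on the family of all channels from $\mc X$ to $\mc Y$. Its encoder is deterministic, and its only randomness is private to the decoder.
\end{theorem}

\begin{theorem}\label{thm:conv}
Suppose that an $(N,n,\Bfb)$ coding strategy achieves gap $\rho$ with probability $31/32$ on the two channels of Section~\ref{ex:bands}. Then, whatever $\Bfb$ is and whatever randomness is used,
\begin{align*}
\rho\ge\frac1{30}\sqrt{\frac nN}-\frac5N.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor}
Fix alphabets with $|\mc X|,|\mc Y|\ge4$ and fix $\varepsilon\le1/32$. Let $N\ge300^2$, and consider the family of all channels. The smallest gap achievable with probability $1-\varepsilon$ by an $(N,n,\Bfb)$ strategy is $\Theta(\sqrt{n/N})$, uniformly in $n$ and $\Bfb$. Among strategies that use at most $B$ feedback bits in total, where $1\le B\le N$, the smallest gap is $\Theta(1/\sqrt B)$.
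\end{corollary}

\begin{IEEEproof}
The two-band channels embed in larger alphabets by duplicating an input and leaving outputs unused. For $N\ge300^2$, Theorem~\ref{thm:conv} gives $\rho\ge\frac1{60}\sqrt{n/N}$. The total feedback is $\Bfb\lfloor N/n\rfloor$ bits, so a budget of $B$ bits forces $N/n\le2B$. Theorem~\ref{thm:ach} with $n=\lceil N/B\rceil$ stays within that budget.
\end{IEEEproof}

In particular, feedback of vanishing rate can make the gap vanish, but in general it cannot do so at the optimal speed $N^{-1/2}$.

\textit{Binary modulo-additive channels, revisited}: With one feedback bit per channel use, Theorem~\ref{thm:ach} gives the rate $\ln2-h_b(p)-O(N^{-1/2})$ for every noise sequence. Even on a known BSC with crossover probability in $(0,1/2)$, a fixed-length code with full feedback and error probability $\varepsilon<1/2$ stays $\Omega(N^{-1/2})$ below capacity \cite{PPV}. For bounded $n$, the order in Theorem~\ref{thm:ach} is therefore optimal for binary and ternary alphabets as well.

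\textit{The channel with two bands, revisited}: For this channel, returning the whole output sequence in batches of $n$ symbols improves the gap by at most a constant factor over returning one bit per batch.

\subsection{Proposed coding strategy: Rateless tree code with a learned metric\label{sec:strategy}}

We first describe a strategy with unlimited common randomness, which is removed in Sections~\ref{sec:key} and~\ref{sec:proofach}. Set
\begin{align}
\delta=\frac\varepsilon{20},\quad \ell=\ln\frac1\delta,\quad
b=n\bigl(1+\lceil\log_2(|\mc X||\mc Y|)\rceil\bigr),\quad
J=\Bigl\lfloor\frac N{2b}\Bigr\rfloor,\quad K=2J,\quad \eta=\sqrt{\frac\ell J}. \label{eq:params}
\end{align}
Let $\eta_0\le\min\{1/100,1/(2A)\}$ be a sufficiently small constant depending only on the alphabets. If $J<\ell/\eta_0^2$, then $\sqrt{\ell n/N}\ge1/c$, and announcing $T=0$ already achieves gap $c\sqrt{\ell n/N}$. We therefore assume $\eta\le\eta_0$, which makes $K$ large. We will repeatedly use
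\begin{align}
\eta^2J=\ell\ge1,\qquad Kb\le N\le2Kb,\qquad \frac b\eta\le\frac{\ell b}\eta\le\eta N,\qquad
\frac1{\sqrt K}\le\eta\le c\sqrt{\frac{\ell n}N}. \label{eq:relations}
\end{align}
The aim is thus to lose at most $c\eta N$ nats.

\subsubsection{Feedback}
The first $Kb$ channel uses form $K$ \emph{chunks} of length $b$, and the remaining uses are ignored. The last feedback bit of a chunk says whether the current \emph{round} ends with that chunk. The other feedback bits describe a sample taken from the preceding chunk. Let $r(t)$ be the round containing chunk $t$, with $r(1)=1$.

\subsubsection{Learning}
A \emph{learner} runs for $J$ steps. At step $j$ it holds an input distribution $P_j$ in the set $\mc P_\eta=\{P:P(x)\ge\eta\text{ for all }x\}$, and a distribution $v_j(\cdot|y)$ on $\mc X$ for each $y$. All of these are uniform for $j=1$. With $\kappa=1+(A-1)\eta\le2$, put
\begin{align*}
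u_j(x|y)=(1-\eta)v_j(x|y)+\eta,\qquad
g_j(x,y)=\ln\frac{u_j(x|y)}{\kappa P_j(x)},\qquad
h_j(x,y)=\ln\frac{u_j(x|y)}{P_j(x)}-1.
\end{align*}
The function $g_j$ is the decoding metric. Since $\eta\le u_j\le1$ and $\sum_xu_j(x|y)=\kappa$,
\begin{align}
\sum_xP_j(x)e^{g_j(x,y)}=1\ \text{ for every }y,\qquad
g_j(x,y)\le\ln\frac1{P_j(x)},\qquad |g_j|\le\ln\frac2\eta\le\frac1\eta. \label{eq:metric}
\end{align}
The learner then receives a sample $(X_j,Y_j)$. It sets
\begin{align}
v_{j+1}(x|Y_j)=(1-\eta)v_j(x|Y_j)+\eta\mbf 1(x=X_j) \label{eq:vupdate}
\end{align}
and leaves $v_j(\cdot|y)$ unchanged for $y\ne Y_j$. Let $\chi(\xi)=\xi$ for $\xi\ge0$ and $\chi(\xi)=-\ln(1-\xi)$ for $\xi<0$. The input distribution is updated by
\begin{align}
w_j(x)&=\mbf 1(x=X_j)\,\chi\!\left(\frac{\eta h_j(X_j,Y_j)}{P_j(X_j)}\right)+\frac{\eta^2}{P_j(x)}, \label{eq:w}\\
P_{j+1}&=\argmax_{P\in\mc P_\eta}\bigl\{\langle P,w_j\rangle-\Psi(P,P_j)\bigr\},\qquad
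\Psi(P,Q)=\sum_x\frac{\bigl(\sqrt{P(x)}-\sqrt{Q(x)}\bigr)^2}{\sqrt{Q(x)}}. \label{eq:Pupdate}
\end{align}

The ingredients of this rule are known. The metric has the form that appears in the variational formula for capacity \cite{Blahut} and in the rate functions of \cite{LFframe}. Update \eqref{eq:vupdate} is an instance of Soft-Bayes \cite{OLL}. Update \eqref{eq:Pupdate} is bandit mirror ascent with the square-root potential of Audibert and Bubeck \cite{AB}, and the optimistic estimate \eqref{eq:w} is in the style of \cite{ACFS,AB}. The difficulty here is that the rewards $h_j$ are not bounded by a constant. We show that the first update controls the variance of the second.

Because a sample arrives one chunk late, we run two learners, one on the odd chunks and one on the even chunks. With a slight abuse of notation, $P_t$ and $g_t$ denote the distribution and metric that the appropriate learner supplies for chunk $t$.

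\subsubsection{Probing and training}
The way samples are taken depends on the chunk length, as does a safety margin $a$.
\begin{itemize}
\item \emph{Probing}, used if $b<K^4/\delta$. Every position is a \emph{data position}. Common randomness selects one uniformly random position $i$ in each chunk. The decoder feeds back $y_i$, and the sample is $(x_i,y_i)$. Set $a=\ell$.
\item \emph{Training}, used if $b\ge K^4/\delta$. As in \cite{ESSG}, common randomness selects in each chunk $A$ disjoint sets of positions uniformly at random, one for each input letter $x$, and the encoder sends $x$ on its set. Each set has size $\lfloor b/(AK)\rfloor$. The other positions are data positions. Let $\hat W_t(\cdot|x)$ be the empirical distribution of the outputs on the set for $x$ in chunk $t$. The decoder privately draws the sample from $P_t(x)\hat W_t(y|x)$ and feeds it back. Set $a=b$.
\end{itemize}
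The selections in different chunks are independent. Probing alone would suffice if common randomness were free. Training serves to keep the shared key short when $N$ is much larger than $K$.

\subsubsection{Encoding}
Pad the message with infinitely many zeros, and let $s=\lceil\eta K\rceil$. Common randomness supplies independent variables $U_1,U_2,\ldots$, uniform on $\{s+1,\ldots,2s\}$. The padded message is cut into \emph{packets} of $k_r=bU_r$ bits, $r=1,2,\ldots$.

Common randomness also supplies a \emph{codebook}: an independent uniform variable $\Xi(i,\mu)\in[0,1]$ for every position $i$ and every finite binary string $\mu$. At a data position $i$ of chunk $t$, the encoder sends the $\Xi(i,\mu)$-quantile of $P_t$, where $\mu$ consists of the first $r(t)$ packets. This is a random tree code, of the kind used for anytime communication \cite{SM}, that branches whenever a round ends.

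\subsubsection{Decoding}
For every infinite binary string $\mbf m'$, the decoder simulates the encoder, including its learners, on the message $\mbf m'$ and the feedback actually sent. This gives inputs $x_i(\mbf m')$, metrics $g_t^{\mbf m'}$, and \emph{chunk scores}
\begin{align*}
G_t(\mbf m')=\sum_{\text{data positions $i$ of chunk }t}g_t^{\mbf m'}\bigl(x_i(\mbf m'),y_i\bigr).
\end{align*}
The simulation is finite, since up to chunk $t$ it depends only on the first $r(t)$ packets of $\mbf m'$. Define thresholds
\begin{align*}
\theta_0=0,\qquad\theta_r=\theta_{r-1}+k_r\ln2+a.
\end{align*}
Each string has a running score $S_t$ and a count $R_t$ of the thresholds it has reached. Starting from $S_0=R_0=0$,
\begin{align}
S_t=\min\{S_{t-1}+G_t,\ \theta_{R_{t-1}+1}\},\qquad R_t=R_{t-1}+\mbf 1(S_t=\theta_{R_{t-1}+1}). \label{eq:cap}
\end{align}
Thus, whenever a string reaches a new threshold, the overshoot is discarded.

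\subsubsection{Algorithm}
For $t=1,\ldots,K$:
\begin{enumerate}
\item The encoder transmits chunk $t$. Meanwhile, if $t>1$, the decoder feeds back its description of the sample from chunk $t-1$.
\item The decoder updates \eqref{eq:cap} for all strings.
\item If some $\mbf m'$ has $R_t(\mbf m')=r(t)$, the decoder ends the round and records the first $r(t)$ packets of one such string, erasing its previous record.
\end{enumerate}
The output is the final record, which is empty if no round has ended. By induction, no count $R_t(\mbf m')$ ever exceeds the number of completed rounds. An output longer than the message is truncated. Since $C(\Wbar)\le\ln A$, truncation cannot turn a success into a failure, and we ignore it below.

\section{Analysis\label{sec:analysis}}

\subsection{Error events}

Fix the message $\mbf m$ and the channel sequence. From now on $G_t$, $S_t$, $P_t$, and $g_t$ without an argument refer to $\mbf m$. Let
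\begin{align*}
R=R_K(\mbf m),\qquad\Lambda=\sum_{t=1}^KG_t-S_K
\end{align*}
be the number of thresholds that $\mbf m$ reaches and its total discarded overshoot. The strategy can fail in three ways: the total score $\sum_tG_t$ can fall short of $NC(\Wbar)$, the final record can be wrong, or $\Lambda$ can be large. These are treated in Lemmas~\ref{lem:learn}, \ref{lem:error}, and~\ref{lem:over}, respectively.

\subsection{Preliminaries: Concentration and a coupling\label{sec:prelim}}

We write $\expe_j$ for conditional expectation given the past before step $j$. The following standard bounds are proved in the Appendix.

\begin{lemma}[Concentration]\label{lem:conc}
Let $(\xi_j)$ be a finite adapted sequence of bounded random variables. Each of the following conclusions holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] If $\expe_je^{-\xi_j}\le e^{-\beta_j}$, with $\beta_j$ determined by the past, then $\sum\beta_j\le\sum\xi_j+\ell$.
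\item[(b)] If $|\xi_j|\le1$, then $\sum(\xi_j-\expe_j\xi_j)\le\sum\expe_j\xi_j^2+\ell$. For $0\le\xi_j\le1$ this implies $\sum\xi_j\le2\sum\expe_j\xi_j+\ell$.
\item[(c)] If $0\le\xi_j\le1$, then $\sum\expe_j\xi_j\le2\sum\xi_j+2\ell$.
\end{enumerate}
\end{lemma}

At each position $i$, at most one of the variables $\Xi(i,\mu)$ with $\mu$ a prefix of $\mbf m$ is ever consulted, and the past determines which one. The law of the whole process is therefore unchanged if all of these variables are replaced by a single uniform variable $\Xi(i)$. We make this replacement whenever we average over the codebook.

The true inputs, outputs, samples, and chunk scores are then functions of the $\Xi(i)$, the probing or training positions, the decoder's private coins, and the channel noise. We call this collection the \emph{true trajectory}. The true trajectory, the packet sizes, and the rest of the codebook are mutually independent.

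\subsection{Learning the input distribution and the metric}

\begin{lemma}[Learning]\label{lem:learn}
Let $W'_1,\ldots,W'_J$ be fixed channels with average $\Wbar'$. Suppose that, given the earlier samples, $(X_j,Y_j)$ has distribution $P_j(x)W'_j(y|x)$. Put
\begin{align*}
F_j=\sum_{x,y}P_j(x)W'_j(y|x)g_j(x,y),\qquad M_j=\sum_{x,y}P_j(x)W'_j(y|x)g_j(x,y)^2.
\end{align*}
Then, with probability at least $1-5\delta$,
\begin{align*}
\sum_{j=1}^JF_j\ge J\bigl(C(\Wbar')-c\eta\bigr)\qquad\text{and}\qquad\sum_{j=1}^JM_j\le cJ.
\end{align*}
\end{lemma}

\begin{IEEEproof}
In this proof $u_j$, $g_j$, and $h_j$ without arguments are evaluated at $(X_j,Y_j)$, and $p_j=P_j(X_j)$. We apply Lemma~\ref{lem:conc} five times and work on the event that all five conclusions hold. We use the inequality $\xi^2\le e^\xi$, valid for $\xi\ge0$.

\textbf{The backward channel.} Let $\lambda_j=-\ln(1-\eta/u_j)\ge\eta/u_j$. By \eqref{eq:vupdate},
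\begin{align*}
\ln\frac{v_{j+1}(x|y)}{v_j(x|y)}=\mbf 1(y=Y_j)\bigl[\ln(1-\eta)+\mbf 1(x=X_j)\lambda_j\bigr].
\end{align*}
Multiply by any conditional distribution $V(x|y)$ and sum over $x$, $y$, and $j$. Since $v_{J+1}/v_1\le A$ and $-\ln(1-\eta)\le\eta+\eta^2$, every sample path satisfies
\begin{align}
\sum_jV(X_j|Y_j)\lambda_j\le|\mc Y|\ln A+J(\eta+\eta^2)\le\eta J+c\ell. \label{eq:backward}
\end{align}
Taking $V$ uniform gives $\sum_j1/u_j\le cJ$.

\textbf{Second moments.} Let
\begin{align*}
\Omega=\sum_j\frac{(h_j^-)^2}{p_j}+\sum_j\frac{(h_j^+)^2}{\sqrt{p_j}}.
\end{align*}
The first sum is at most $cJ$, because $(h_j^-)^2\le e^{-h_j}=e\,p_j/u_j$. For the second, note that $h_j^+\le\ln(1/p_j)$ and $p_j\ge\eta$. The variables $\eta^2(h_j^+)^2/\sqrt{p_j}$ therefore lie in $[0,1]$, and their conditional means are at most $\eta^2\sum_x\sqrt{P_j(x)}\ln^2P_j(x)\le3A\eta^2$. Lemma~\ref{lem:conc}(b) gives
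\begin{align}
\eta^2\Omega\le c\ell. \label{eq:Omega}
\end{align}
Since $|g_j-h_j|\le1$, we have $\sum_jg_j^2\le2\Omega+2J\le cJ$. Lemma~\ref{lem:conc}(c) applied to $\eta^2g_j^2$ now yields $\sum_jM_j\le cJ$, which is the second claim. Then Lemma~\ref{lem:conc}(b) applied to $\eta g_j$ yields
\begin{align}
\eta\sum_jg_j\le\eta\sum_jF_j+c\ell. \label{eq:gF}
\end{align}

\textbf{Mirror ascent.} Let $P^\circ$ achieve $C(\Wbar')$, and put $P^*(x)=(1-A\eta)P^\circ(x)+\eta$. Then $P^*\in\mc P_\eta$, and by concavity
\begin{align}
I(P^*,\Wbar')\ge C(\Wbar')-A\eta\ln A. \label{eq:Pstar}
\end{align}
The function $\chi$ is increasing and satisfies $\chi(\xi)\le\xi^+$, $|\chi(\xi)|\le|\xi|$, and $\chi(\xi)\le\xi+(\xi^-)^2/2$. Hence
\begin{align*}
w_j(x)\sqrt{P_j(x)}&\le\sqrt\eta\ln(1/\eta)+\eta^{3/2}\le1/2,\\
\langle P_j,w_j\rangle&\le\eta h_j+\eta^2(h_j^-)^2/(2p_j)+A\eta^2,\\
\sum_xP_j(x)^{3/2}w_j(x)^2&\le2\eta^2h_j^2/\sqrt{p_j}+2A\eta^{7/2}.
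\end{align*}
The first line allows us to apply Lemma~\ref{lem:mirror} of the Appendix at every step. Summing over $j$ and using $\Psi(P^*,P_1)\le2\sqrt A$ and \eqref{eq:Omega},
\begin{align}
\sum_j\langle P^*,w_j\rangle\le\eta\sum_jh_j+5\eta^2\Omega+c\ell\le\eta\sum_jh_j+c\ell. \label{eq:ascent}
\end{align}

\textbf{Splitting the mutual information.} Let $V^*(x|y)$ be the conditional distribution of the input given the output under $P^*(x)\Wbar'(y|x)$, taken to be uniform for outputs of probability zero. Let $\tilde h_j(x,y)=\min\{h_j(x,y),\ln(1/P^*(x))\}$. Whenever $V^*(x|y)>0$,
\begin{align}
P^*(x)\ln\frac{V^*(x|y)}{P^*(x)}\le P^*(x)\tilde h_j(x,y)+P_j(x)\frac{V^*(x|y)}{u_j(x|y)}. \label{eq:split}
\end{align}
If $\tilde h_j=h_j$, this is $\ln\xi\le\xi-1$ with $\xi=V^*P_j/(P^*u_j)$. Otherwise it follows from $V^*\le1$. Note that $W'_j(y|x)>0$ implies $V^*(x|y)>0$. Multiplying \eqref{eq:split} by $W'_j(y|x)$ and summing gives
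\begin{align}
J\,I(P^*,\Wbar')\le\sum_j\alpha_j+\sum_j\beta_j, \label{eq:ab}
\end{align}
where $\alpha_j=\sum_{x,y}P^*(x)W'_j(y|x)\tilde h_j(x,y)$ and $\beta_j=\expe_j[V^*(X_j|Y_j)/u_j]$.

\textbf{Bounding the two sums.} Bernoulli's inequality $(1-\eta/u_j)^{V^*}\le1-\eta V^*/u_j$ gives $\expe_je^{-V^*(X_j|Y_j)\lambda_j}\le e^{-\eta\beta_j}$. By Lemma~\ref{lem:conc}(a) and \eqref{eq:backward},
\begin{align}
\eta\sum_j\beta_j\le\eta J+c\ell. \label{eq:beta}
\end{align}
Next put $p^*=P^*(X_j)$ and $\psi=\eta\tilde h_j(X_j,Y_j)/p_j$. Then
\begin{align*}
e^{-p^*\chi(\eta h_j/p_j)}\le e^{-p^*\chi(\psi)}\le1-p^*\psi+(p^*\psi^+)^2\le1-p^*\psi+\frac{\eta^2p^*}{p_j^2}.
\end{align*}
The middle step is Bernoulli's inequality if $\psi<0$ and Taylor's theorem if $\psi\ge0$. The last step uses $p^*\ln^2p^*\le1$. The conditional mean of the right side is $1-\eta\alpha_j+\eta^2\sum_xP^*(x)/P_j(x)$. After bounding $1+\xi$ by $e^\xi$, the last term is cancelled by the second term of \eqref{eq:w}, so $\expe_je^{-\langle P^*,w_j\rangle}\le e^{-\eta\alpha_j}$. By Lemma~\ref{lem:conc}(a) and \eqref{eq:ascent},
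\begin{align}
\eta\sum_j\alpha_j\le\eta\sum_jh_j+c\ell. \label{eq:alpha}
\end{align}

Insert \eqref{eq:beta} and \eqref{eq:alpha} into \eqref{eq:ab}. Since $h_j+1=g_j+\ln\kappa\le g_j+A\eta$ and $\ell/\eta=\eta J$, we obtain $J\,I(P^*,\Wbar')\le\sum_jg_j+c\eta J$. The first claim follows from \eqref{eq:gF} and \eqref{eq:Pstar}.
\end{IEEEproof}

\subsection{Rateless coding}

The next bound does not depend on the number of rounds. Intermediate records may be wrong, but only the last one matters.

\begin{lemma}[Decoding error]\label{lem:error}
The final record fails to be a prefix of $\mbf m$ with probability at most $5e^{-a}$.
\end{lemma}

\begin{IEEEproof}
Condition on the true trajectory and the packet sizes. This fixes all outputs, the thresholds, and $R$. For $q\ge1$, let $\mc M_q$ be the set of strings that first differ from $\mbf m$ in packet $q$. Let $\pi_q$ be the law of a string that begins with the first $q-1$ packets of $\mbf m$ and continues with fair bits. Define
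\begin{align*}
Z_t^q=\int_{\mc M_q}\exp\Biggl(\sum_{t'\le t:\ r(t')\ge q}G_{t'}(\mbf m')\Biggr)d\pi_q(\mbf m').
\end{align*}
Reveal the rest of the codebook one chunk at a time. The round $r(t)$ and every simulated learner are determined before chunk $t$ is revealed. If $r(t)\ge q$ and $\mbf m'\in\mc M_q$, the simulated data inputs in chunk $t$ come from fresh codebook entries, so they are i.i.d.\ with the simulated input distribution. By \eqref{eq:metric}, $e^{G_t(\mbf m')}$ has conditional mean one. Thus $Z^q$ is a nonnegative martingale with $Z_0^q\le1$, and the maximal inequality gives
\begin{align}
\prob\Bigl(\max_tZ_t^q\ge e^{\xi}\Bigr)\le e^{-\xi}. \label{eq:ville}
\end{align}

Suppose that the final record is wrong, and that it was made at chunk $t$, at the end of round $r$. It comes from some $\mbf m'\in\mc M_q$, and $r\ge\max\{q,R\}$. Let $S^\circ$ be the running score of $\mbf m$ at the start of round $q$. At that moment $\mbf m'$ had the same score, so its chunk scores from then through chunk $t$ add up to at least $\theta_r-S^\circ$. The same is true of all strings that share their first $r$ packets with $\mbf m'$, and these have $\pi_q$-measure $2^{-(k_q+\cdots+k_r)}$. Therefore
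\begin{align*}
\ln Z_t^q\ge\theta_r-S^\circ-(k_q+\cdots+k_r)\ln2=a(r-q+1)+\theta_{q-1}-S^\circ.
\end{align*}
By \eqref{eq:cap}, $S^\circ\le\theta_{q-1}$ and also $S^\circ\le\theta_{R+1}$. Consecutive thresholds differ by at least $a$. It follows that
\begin{align*}
\ln Z_t^q\ge\begin{cases}a(R-q+1),&q\le R,\\ a,&q=R+1,\\ a(q-R-1),&q\ge R+2.\end{cases}
\end{align*}
These levels are fixed by the conditioning. Summing \eqref{eq:ville} over $q$ bounds the error probability by $e^{-a}+2e^{-a}/(1-e^{-a})\le5e^{-a}$, since $a\ge1$.
\end{IEEEproof}

\begin{lemma}[Decoded length]\label{lem:length}
On every sample path, either $T\ln2\ge N\ln A$, or
\begin{align*}
R\le\frac c\eta\qquad\text{and}\qquad T\ln2\ge\sum_{t=1}^KG_t-\Lambda-c\eta N.
\end{align*}
\end{lemma}

\begin{IEEEproof}
At least $R$ rounds are completed, so $T\ge k_1+\cdots+k_R\ge R\eta Kb$. If $T\ln2<N\ln A$, this gives $R\le c/\eta$. Moreover,
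\begin{align*}
\sum_tG_t-\Lambda=S_K\le\theta_{R+1}\le T\ln2+2sb+a(R+1).
\end{align*}
Since $s\le2\eta K$ and $a\le\ell b$, the last two terms total at most $c\eta N$ by \eqref{eq:relations}.
\end{IEEEproof}

A single overshoot can be as large as $b\ln(1/\eta)$, so the trivial bound on $\Lambda$ loses a logarithmic factor. The packet sizes were randomized to avoid this loss.

\begin{lemma}[Overshoot]\label{lem:over}
With probability at least $1-\delta$,
\begin{align*}
\Lambda\le\frac4s\sum_{t=1}^K\left(b+\frac{3G_t^2}b\right)+\frac{\ell b}\eta.
\end{align*}
\end{lemma}

\begin{IEEEproof}
Condition on the true trajectory, and reveal $U_1,U_2,\ldots$ in turn. Let $\sigma_r$ be the chunk in which $\mbf m$ first reaches $\theta_r$, with $\sigma_0=0$, and let $o_r$ be the overshoot discarded there. If $\theta_r$ is never reached, set $\sigma_r=\infty$ and $o_r=0$. Both quantities are determined by $U_1,\ldots,U_r$, and $\Lambda=\sum_{r\le K}o_r$.

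For $t\ge\sigma_{r-1}$, let $H_r(t)=G_{\sigma_{r-1}+1}+\cdots+G_t$. Call a chunk $t>\sigma_{r-1}$ \emph{$r$-eligible} if $H_r(t')<2sb\ln2+a$ for all $\sigma_{r-1}\le t'<t$. Eligibility is determined before $U_r$ is revealed. The event $\sigma_r=t$ requires that $t$ be $r$-eligible and that
\begin{align*}
H_r(t-1)<bU_r\ln2+a\le H_r(t).
\end{align*}
At most $1+2G_t^+/b$ of the $s$ values of $U_r$ satisfy this, and $o_r\le G_t^+$ when $\sigma_r=t$. Using $G_t^+\le b+G_t^2/b$,
\begin{align*}
\expe_ro_r\le\frac1s\sum_{t\ r\text{-eligible}}G_t^+\left(1+\frac{2G_t^+}b\right)\le\frac1s\sum_{t\ r\text{-eligible}}\left(b+\frac{3G_t^2}b\right).
\end{align*}
If $\sigma_{r+1}$ is finite, then $H_r(\sigma_{r+1})\ge\theta_{r+1}-\theta_{r-1}>2sb\ln2+a$. So an $r$-eligible chunk satisfies $\sigma_{r-1}<t\le\sigma_{r+1}$, and each chunk is eligible for at most two values of $r$. Finally, $0\le\eta o_r/b\le1$ by \eqref{eq:metric}, and Lemma~\ref{lem:conc}(b) applied to these variables gives the claim.
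\end{IEEEproof}

\subsection{Reducing the common randomness\label{sec:key}}

A channel is \emph{deterministic} if its output is a function of its input. There are at most $e^{c_0N}$ pairs consisting of a message and a sequence of deterministic channels, where $c_0$ depends only on the alphabets. This allows us to use Ahlswede's elimination technique \cite{Ahlswede}. In the training case we use the known refinement that an exponentially small error probability permits a key whose length does not grow with the blocklength (see, e.g., \cite{BN}).

\begin{lemma}[Short keys]\label{lem:key}
There is an $(N,n,1)$ strategy that achieves gap $c\sqrt{\ell n/N}$ with probability $1-19\delta$ on the deterministic channels. Its randomness consists of at most $c(\ln(N/n)+\ell)$ common fair bits and the decoder's private coins.
\end{lemma}

\begin{IEEEproof}
As noted after \eqref{eq:params}, we may assume $\eta\le\eta_0$. Let $W^{(t)}$ be the average channel over chunk $t$, and let $\Wbar_{\rm o}$ and $\Wbar_{\rm e}$ be the averages over the odd and the even chunks. Fewer than $2b$ channel uses are ignored, so convexity gives
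\begin{align}
NC(\Wbar)\le Jb\,C(\Wbar_{\rm o})+Jb\,C(\Wbar_{\rm e})+2b\ln A. \label{eq:convex}
\end{align}
Write $\omega$ for all of the common randomness in Section~\ref{sec:strategy}.

\textbf{Probing.} Given the earlier chunks of the true trajectory, the sample from chunk $t$ has distribution $P_t(x)W^{(t)}(y|x)$. Apply Lemma~\ref{lem:learn} to both learners and use \eqref{eq:convex}. With probability at least $1-10\delta$,
\begin{align*}
b\sum_tF_t\ge NC(\Wbar)-c\eta N,\qquad\sum_tM_t\le cK.
\end{align*}
We have $\expe_tG_t=bF_t$, and $\expe_tG_t^2\le b^2M_t$ by the Cauchy--Schwarz inequality. Apply Lemma~\ref{lem:conc}(b) to $-\eta G_t/b$ and to $(\eta G_t/b)^2$. Outside a further event of probability $2\delta$,
\begin{align*}
\sum_tG_t\ge NC(\Wbar)-c\eta N,\qquad\sum_tG_t^2\le cKb^2.
\end{align*}
The bound of Lemma~\ref{lem:over} then reads $\Lambda\le cb/\eta+\ell b/\eta\le c\eta N$. By Lemmas~\ref{lem:error} and~\ref{lem:length}, the strategy achieves gap $c\eta$ with failure probability at most $(10+2+1+5)\delta=18\delta$.

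Now draw $D$ independent copies of $\omega$, where $D$ is the least power of two exceeding $c_0N/\delta^2$. For a fixed message and channel sequence, Hoeffding's inequality \cite{Hoeffding} shows that the average of the $D$ conditional failure probabilities exceeds $19\delta$ with probability at most $e^{-2D\delta^2}<e^{-c_0N}$. Some choice of the copies therefore works for all messages and all deterministic sequences at once. Fix this choice, and let the common bits select one of the copies. Since $N\le2Kb<2K^5/\delta$, we have $\log_2D\le c(\ln K+\ell)$.

\textbf{Training.} Because the channels are deterministic, $\omega$ determines every $\hat W_t$. For \emph{each} value of $\omega$, Lemma~\ref{lem:learn} therefore applies to the privately drawn samples, with the $\hat W_t$ as the channels. Let $\hat W_{\rm o}$ and $\hat W_{\rm e}$ be their odd and even averages. With conditional probability at least $1-10\delta$,
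\begin{align}
\sum_tF_t\ge J\,C(\hat W_{\rm o})+J\,C(\hat W_{\rm e})-c\eta K, \label{eq:trainlearn}
\end{align}
where now $F_t=\sum_{x,y}P_t(x)\hat W_t(y|x)g_t(x,y)$.

Let $\bar G_t$ be the sum of $\sum_{x,y}P_t(x)W_i(y|x)g_t(x,y)$ over the data positions $i$ of chunk $t$. Let $\mc E$ be the event that at least one of the following occurs:
\begin{enumerate}
\item[(i)] $|\hat W_t(y|x)-W^{(t)}(y|x)|>1/K$ for some $t,x,y$;
\item[(ii)] $|G_t-\bar G_t|>b/\sqrt K$ for some $t$;
\item[(iii)] the final record is wrong.
\end{enumerate}
Note that $|g_t|\le\ln(2/\eta)\le\ln K$, and that each chunk has at most $b/K$ training positions. Outside $\mc E$, therefore,
\begin{align*}
|G_t-bF_t|\le\frac b{\sqrt K}+(1+|\mc Y|)\frac{b\ln K}K\le c\eta b.
\end{align*}
Also $F_t\le\ln A$ by \eqref{eq:metric}, so $G_t\le cb$ and $\Lambda\le cbR$. If two channels differ by at most $1/K$ in each entry, their capacities differ by at most $2|\mc Y|(\ln K)/K\le c\eta$. This is because $-\xi\ln\xi$ varies by at most $(\ln K)/K$ on any subinterval of $[0,1]$ of length $1/K$. Combining these facts with \eqref{eq:convex} and Lemma~\ref{lem:length}, the strategy succeeds with gap $c\eta$ whenever \eqref{eq:trainlearn} holds and $\mc E$ does not occur.

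Each training set is a uniformly random subset of its chunk of size at least $b/(2AK)$. By Hoeffding's inequality for sampling without replacement \cite[Section 6]{Hoeffding}, each event in (i) has probability at most $2e^{-b/(AK^3)}$. Given the earlier chunks and the training sets, $G_t$ is a sum of at most $b$ independent terms in $[-\ln K,\ln K]$, with mean $\bar G_t$. So each event in (ii) has probability at most $2e^{-b/(2K\ln^2K)}$. Event (iii) has probability at most $5e^{-b}$ by Lemma~\ref{lem:error}. Put $\gamma=b/(2AK^3)\ge K/(2A\delta)$. If $\eta_0$ is small enough, then $K$ is large enough that
\begin{align*}
\prob(\mc E)\le cKe^{-2\gamma}\le e^{-\gamma}\qquad\text{and}\qquad\gamma\delta\ge2.
\end{align*}

Let $\phi(\omega)=\prob(\mc E\,|\,\omega)\in[0,1]$. By convexity, $\expe e^{\gamma\phi}\le1+e^\gamma\expe\phi\le2$. For independent copies $\omega_1,\ldots,\omega_D$, Markov's inequality gives
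\begin{align*}
\prob\left(\frac1D\sum_{d=1}^D\phi(\omega_d)>\delta\right)\le2^De^{-\gamma\delta D}\le e^{-\gamma\delta D/2}.
\end{align*}
Take $D$ to be the least power of two exceeding $2c_0N/(\gamma\delta)$. As before, one choice of the copies works for all messages and deterministic sequences. Since \eqref{eq:trainlearn} fails with probability at most $10\delta$ for every copy, the total failure probability is at most $11\delta$. Finally $N/\gamma\le4AK^4$, so again $\log_2D\le c(\ln K+\ell)$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:ach}\label{sec:proofach}}

It remains to pass from deterministic to arbitrary channels, and to send the key over the feedback link.

\begin{IEEEproof}
Since $\ell\le5\ln(2/\varepsilon)$, it suffices to achieve gap $c\sqrt{\ell n/N}$. We may assume $\ell\le N/n$, because otherwise $T=0$ does so.

Any channel sequence can be realized as $y_i=f_i(x_i)$, where $f_1,\ldots,f_N$ are independent random functions, drawn in advance, and $f_i(x)$ has distribution $W_i(\cdot|x)$. Given the $f_i$, the channels are deterministic and Lemma~\ref{lem:key} applies. By Lemma~\ref{lem:det} of the Appendix, their empirical capacity is at least $C(\Wbar)-c\sqrt{\ell/N}$ with probability at least $1-\delta$. The strategy of Lemma~\ref{lem:key} thus achieves gap $c\sqrt{\ell n/N}$ with probability $1-20\delta=1-\varepsilon$ on all channels. This conclusion holds at every blocklength.

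Let $L=\lceil c(\ln(N/n)+\ell)\rceil$ be the bound on the key length in Lemma~\ref{lem:key}. Since $\ell\le N/n$, we have $Ln\le c\sqrt{\ell nN}$. If $Ln>N/2$, then $T=0$ again suffices. Otherwise the decoder draws $L$ fair bits privately and sends them at the first $L$ feedback opportunities, while the encoder sends a fixed letter. The terminals use these bits as the key for the strategy above, run on the remaining $N'=N-Ln$ channel uses. If $\Wbar'$ is the average channel over those uses, convexity gives $NC(\Wbar)\le N'C(\Wbar')+Ln\ln A$. The total loss is at most $c\sqrt{\ell nN}$ nats.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:conv}}

The proof combines the random-walk lower bound for prediction with two experts \cite{CBL}, which was also used in \cite{LF}, with a standard change of measure.

\begin{IEEEproof}
The feedback times cut $[N]$ into intervals of lengths $n_1,n_2,\ldots$, all equal to $n$ except possibly the last. Put $\sigma^2=\sum_jn_j^2\ge n^2\lfloor N/n\rfloor\ge nN/2$. Draw the message uniformly. Draw an independent fair state for each interval, and let $\zeta_j=(-1)^z$ when the state in interval $j$ is $z$. The strategy still succeeds with probability at least $31/32$. Let $p$ be the fraction of channel uses with state $1$, and let $\Gamma=|\{i:x_i'=z_i\}|$ count the uses of the usable band.

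\textbf{The encoder falls behind.} Let $\nu_j$ be the sum of $(-1)^{x_i'}$ over interval $j$, so that $|\nu_j|\le n_j$. Then
\begin{align*}
\Delta:=N\max\{p,1-p\}-\Gamma=\frac12\Bigl|\sum_jn_j\zeta_j\Bigr|-\frac12\sum_j\nu_j\zeta_j.
\end{align*}
The inputs in interval $j$ are chosen without any information about $\zeta_j$. Hence $\sum_j\nu_j\zeta_j$ is a sum of martingale differences, with mean zero and second moment at most $\sigma^2$. The sum $\sum_jn_j\zeta_j$ has second moment $\sigma^2$ and fourth moment at most $3\sigma^4$. By H\"older's inequality its mean absolute value is at least $\sigma/\sqrt3$. Thus $\expe\Delta\ge\sigma/(2\sqrt3)$ and $\expe\Delta^2\le\sigma^2$. The Cauchy--Schwarz inequality gives
\begin{align*}
\tfrac34\expe\Delta\le\expe\bigl[\Delta\,\mbf 1(\Delta\ge\tfrac14\expe\Delta)\bigr]\le\sigma\,\prob\bigl(\Delta\ge\tfrac14\expe\Delta\bigr)^{1/2}.
\end{align*}
Since $\frac14\expe\Delta\ge\sqrt{nN}/(8\sqrt6)\ge\sqrt{nN}/20$, we conclude that
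\begin{align}
\prob\bigl(\Delta\ge\sqrt{nN}/20\bigr)\ge3/64. \label{eq:behind}
\end{align}

\textbf{Few bits beyond $\Gamma$ can be decoded.} Let $\mathbb Q$ be the law of the same system when every $y_i''$ is replaced by a fair coin flip. Under $\mathbb Q$ the decoder's output is independent of the message, so $\expe_{\mathbb Q}[2^T\mbf 1(\hat{\mbf m}^T=\mbf m^T)]=1$. The likelihood ratio $d\prob/d\mathbb Q$ equals $2^\Gamma$ wherever it is nonzero. Hence $\expe[2^{T-\Gamma}\mbf 1(\hat{\mbf m}^T=\mbf m^T)]\le1$, and
\begin{align}
\prob\bigl(\hat{\mbf m}^T=\mbf m^T,\ T\ge\Gamma+7\bigr)\le1/128. \label{eq:few}
\end{align}

Because $3/64>1/32+1/128$, \eqref{eq:behind} and \eqref{eq:few} show that some successful outcome has $\Delta\ge\sqrt{nN}/20$ and $T\le\Gamma+6$. For that outcome, \eqref{eq:bandcap} and \eqref{eq:gapdef} give
\begin{align*}
N\rho\ge NC(\Wbar)-T\ln2\ge(\Delta-6)\ln2\ge\frac{\sqrt{nN}}{30}-5,
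\end{align*}
which is the claim.
\end{IEEEproof}

\section{Discussion}

For alphabets with at least four letters and a fixed small failure probability, Theorems~\ref{thm:ach} and~\ref{thm:conv} determine the order of the worst-case gap to the empirical capacity for every feedback period. That order depends only on the number of feedback opportunities. Longer feedback messages and common randomness can change it by at most a constant factor.

Randomness cannot be removed altogether. A deterministic strategy satisfying \eqref{eq:gapdef} would never err on the channel of Section~\ref{ex:binary}. With a small gap it would then correct every pattern of $N/3$ bit flips at a positive rate, which is impossible for large $N$ even with full feedback \cite{Berlekamp}.

Several questions remain open.
\begin{enumerate}
\item \emph{Smaller families of channels.} The converse needs four input and four output letters. When $n$ grows with $N$, we do not know whether binary or ternary alphabets, or a fixed input distribution as in \cite{ESSG}, permit a smaller gap. We also make no claim that the dependence on $\varepsilon$ or on the alphabet sizes is optimal.
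\item \emph{Feedback at times chosen by the decoder.} Corollary~\ref{cor} counts bits on a periodic link. If the decoder could remain silent at no cost, the timing of its messages would carry information, and the converse would not apply as it stands.
\item \emph{Horizon and complexity.} Unlike the scheme of \cite{SF}, ours needs to know $N$. Its decoder also tracks exponentially many candidates. It would be useful to reach the same gap with an efficient strategy that has no horizon.
\end{enumerate}

\appendix

\subsection{Proof of Lemma~\ref{lem:conc}}

In (a), the variable $\exp\sum_j(\beta_j-\xi_j)$ has mean at most one, and Markov's inequality applies. Part (b) is (a) for the sequence $(-\xi_j)$, using $e^\xi\le1+\xi+\xi^2$ on $[-1,1]$. Part (c) is (a) with $\beta_j=\frac12\expe_j\xi_j$, using $e^{-\xi}\le1-\xi/2$ on $[0,1]$.

\subsection{One step of mirror ascent}

\begin{lemma}\label{lem:mirror}
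Let $Q\in\mc P_\eta$, and suppose that $w(x)\sqrt{Q(x)}\le1/2$ for all $x$. Let $Q'$ maximize $f(P)=\langle P,w\rangle-\Psi(P,Q)$ over $\mc P_\eta$. Then for all $P\in\mc P_\eta$,
\begin{align*}
\langle P-Q,w\rangle\le\Psi(P,Q)-\Psi(P,Q')+2\sum_xQ(x)^{3/2}w(x)^2.
\end{align*}
\end{lemma}

\begin{IEEEproof}
The function $\Psi$ is the Bregman divergence of $-2\sum_x\sqrt{P(x)}$. Hence $f(P)=f(Q')+\langle\nabla f(Q'),P-Q'\rangle-\Psi(P,Q')$, and the inner product is nonpositive by optimality of $Q'$. Rearranging,
\begin{align*}
\langle P-Q,w\rangle\le\Psi(P,Q)-\Psi(P,Q')+\bigl[\langle Q'-Q,w\rangle-\Psi(Q',Q)\bigr].
\end{align*}
Fix $x$, and write $q=Q(x)$ and $\xi=\sqrt{Q'(x)}-\sqrt q$. The contribution of $x$ to the bracket is
\begin{align*}
w(x)(2\xi\sqrt q+\xi^2)-\frac{\xi^2}{\sqrt q}\le2w(x)\xi\sqrt q-\frac{\xi^2}{2\sqrt q}\le2q^{3/2}w(x)^2,
\end{align*}
where the last step maximizes over $\xi$.
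\end{IEEEproof}

\subsection{Reduction to deterministic channels}

\begin{lemma}\label{lem:det}
Let $f_1,\ldots,f_N$ be independent random functions such that $f_i(x)$ has distribution $W_i(\cdot|x)$. Let $W_f(y|x)=\frac1N\sum_i\mbf 1(f_i(x)=y)$. If $\ell\le N$, then $C(W_f)\ge C(\Wbar)-c\sqrt{\ell/N}$ with probability at least $1-\delta$.
\end{lemma}

\begin{IEEEproof}
Let $P$ achieve $C(\Wbar)$, and let $(X,Y)$ have distribution $P(x)\Wbar(y|x)$. Let $V(x|y)$ be the conditional distribution of $X$ given $Y$, and put $\imath(x,y)=\ln(V(x|y)/P(x))$. Define $Z_i=\sum_{x:P(x)>0}P(x)\,\imath(x,f_i(x))$, which is finite almost surely. Nonnegativity of relative entropy gives $NC(W_f)\ge NI(P,W_f)\ge\sum_iZ_i$.

Since $e^{|\imath|}\le1/V+1/P$, we have $\expe e^{|\imath(X,Y)|}\le2A$. For $0<\beta\le1/2$, Taylor's theorem gives
\begin{align*}
e^{-\beta\imath}\le1-\beta\imath+\tfrac12\beta^2\imath^2e^{|\imath|/2}\le1-\beta\imath+2\beta^2e^{|\imath|}.
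\end{align*}
By Jensen's inequality and then the inequality of arithmetic and geometric means,
\begin{align*}
\expe e^{-\beta\sum_iZ_i}\le\prod_{i=1}^N\sum_{x,y}P(x)W_i(y|x)e^{-\beta\imath(x,y)}
\le\bigl(\expe e^{-\beta\imath(X,Y)}\bigr)^N\le e^{-\beta NC(\Wbar)+4A\beta^2N}.
\end{align*}
So $\sum_iZ_i\ge NC(\Wbar)-4A\beta N-\ell/\beta$ with probability at least $1-\delta$. Take $\beta=\frac12\sqrt{\ell/N}$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{SF} O. Shayevitz and M. Feder, ``Achieving the empirical capacity using feedback: Memoryless additive models,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009. arXiv:0808.4135.

\bibitem{ESSG} K. Eswaran, A. D. Sarwate, A. Sahai, and M. Gastpar, ``Zero-rate feedback can achieve the empirical capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, pp. 25--39, 2010. arXiv:0711.0237.

\bibitem{SG} A. D. Sarwate and M. Gastpar, ``Rateless codes for AVC models,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010. arXiv:0711.3926.

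\bibitem{LF} Y. Lomnitz and M. Feder, ``Universal communication over arbitrarily varying channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013. arXiv:1102.0710.

\bibitem{LFframe} Y. Lomnitz and M. Feder, ``Communication over individual channels -- a general framework,'' arXiv:1203.1406, 2012.

\bibitem{TBY} M. Tahmasbi, M. R. Bloch, and A. Yener, ``Learning an adversary's actions for secret communication,'' arXiv:1807.08670, 2018.

\bibitem{LS} M. Langberg and O. Sabag, ``Competitive analysis of arbitrary varying channels,'' arXiv:2407.02949, 2024.

\bibitem{Yavas} R. C. Yavas, ``Variable-length feedback coding with universal decoding and bandit channel selection,'' arXiv:2610.36818, 2026.

\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, pp. 4903--4925, 2011.

\bibitem{Blahut} R. E. Blahut, ``Computation of channel capacity and rate-distortion functions,'' \emph{IEEE Trans. Inf. Theory}, vol. 18, 1972.

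\bibitem{OLL} L. Orseau, T. Lattimore, and S. Legg, ``Soft-Bayes: Prod for mixtures of experts with log-loss,'' in \emph{Proc. Algorithmic Learning Theory}, 2017.

\bibitem{AB} J.-Y. Audibert and S. Bubeck, ``Regret bounds and minimax policies under partial monitoring,'' \emph{J. Mach. Learn. Res.}, vol. 11, 2010.

\bibitem{ACFS} P. Auer, N. Cesa-Bianchi, Y. Freund, and R. E. Schapire, ``The nonstochastic multiarmed bandit problem,'' \emph{SIAM J. Comput.}, vol. 32, 2002.

\bibitem{SM} A. Sahai and S. Mitter, ``The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I: Scalar systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.

\bibitem{Ahlswede} R. Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol. 44, pp. 159--175, 1978.

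\bibitem{BN} H. Boche and J. N\"otzel, ``Positivity, discontinuity, finite resources, and nonzero error for arbitrarily varying quantum channels,'' \emph{J. Math. Phys.}, vol. 55, 2014.

\bibitem{Hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol. 58, pp. 13--30, 1963.

\bibitem{CBL} N. Cesa-Bianchi and G. Lugosi, \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem{Berlekamp} E. R. Berlekamp, ``Block coding with noiseless feedback,'' Ph.D. dissertation, Massachusetts Institute of Technology, 1964.

\end{thebibliography}

\end{document}
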